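\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{pretheorem}{Theorem}
\renewcommand{\thepretheorem}{\Alph{pretheorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[A short proof of an error term estimate \`a la Walfisz]
{A short proof of Suzuki's\\ error term estimate \`a la Walfisz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Walfisz~(1963) and H.-Q.~Liu~(2016) estimated the error term in the mean value
of the Euler totient function, and Suzuki~(2018) extended Liu's estimate to a
general class of multiplicative functions. We give a short proof of Suzuki's
theorem. After splitting off the largest prime factor, we are left with a single
Type~II sum and with terms that can be bounded in absolute value. We need
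neither exponential sums over primes nor the decompositions of Vinogradov and
Vaughan. The proof also shows that Suzuki's regularity assumption on the values
at primes can be dropped.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
For the Euler totient function $\phi(n)$, write
\[
\sum_{n\le x}\phi(n)=\frac{3}{\pi^2}x^2+E(x).
\]
The classical bound $E(x)\ll x\log x$ of Mertens~\cite{Mertens} was sharpened by
Walfisz~\cite{Walfisz} to
$E(x)\ll x(\log x)^{\frac23}(\log\log x)^{\frac43}$, and by
H.-Q.~Liu~\cite{Liu} to
\begin{equation}
\label{Liu}
E(x)\ll x(\log x)^{\frac23}(\log\log x)^{\frac13}.
\end{equation}
Both improvements come from cancellation in the sum
\[
\sum_{n\le y}\frac{v(n)}{n}\psi\left(\frac{x}{n}\right),\qquad
\psi(t)=\{t\}-\frac12,
\]
where $v(n)$ is the M\"obius function. Balakrishnan and
P\'etermann~\cite{BP,Petermann} reduced the error terms of many other mean values
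to sums of this shape, and obtained bounds of the strength of Walfisz's.
Suzuki~\cite{Suzuki} then reached the strength of \eqref{Liu} under weaker
assumptions.

\begin{pretheorem}[{\cite[Theorem~1]{Suzuki}}]
\label{Thm:Suzuki}
Let $C\ge2$ and $\kappa\ge0$. Suppose that a complex-valued multiplicative
function $v(n)$ satisfies, for all primes $p$ and all $x\ge4$,
\begin{gather}
|v(p)|\le C,\tag{\textbf{V1}}\label{V1}\\
\sum_{n\le x}|v(n)|^2\le Cx(\log x)^C,\tag{\textbf{V2}}\label{V2}\\
\sum_{p_n\le x}|v(p_{n+1})-v(p_n)|\le C(\log x)^C,\tag{\textbf{V3}}\label{V3}\\
\sum_{n\le x}\frac{|v(n)|}{n}\ll(\log x)^{\kappa},\tag{\textbf{V}}\label{V}
\end{gather}
where $p_1<p_2<\cdots$ are the primes. If $\theta>0$, $x\ge4$ and
$y\le x\exp(-(\log x)^{\theta})$, then
\begin{equation}
\label{main}
\sum_{n\le y}\frac{v(n)}{n}\psi\left(\frac{x}{n}\right)
\ll(\log x)^{\frac{2\kappa}{3}}(\log\log x)^{\frac{\kappa}{3}}.
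\end{equation}
\end{pretheorem}

The purpose of this paper is to give a simpler proof of
Theorem~\ref{Thm:Suzuki}. The proof makes no use of \eqref{V3}, so we obtain the
following stronger statement.

\begin{theorem}
\label{Thm:main}
Let $C\ge2$ and $\kappa\ge0$, and let $v(n)$ be a complex-valued multiplicative
function satisfying \eqref{V1}, \eqref{V2} and \eqref{V}. Then \eqref{main}
holds for all $\theta>0$, $x\ge4$ and $y\le x\exp(-(\log x)^{\theta})$. Outside
the trivial range $x<5$, the implicit constant depends only on $\theta$, $C$ and
the implicit constant in \eqref{V}.
\end{theorem}

\begin{remark}
\label{Rem:small}
For $4\le x<5$ we have $y<2$, so \eqref{main} holds with the constant
$2^{\kappa}$. Some dependence on $\kappa$ must be allowed here, also in
Theorem~\ref{Thm:Suzuki}, since at $x=4$ the right-hand side of \eqref{main}
tends to $0$ as $\kappa\to\infty$. This is immaterial, because \eqref{V2} always
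allows us to take $\kappa\le C$.
\end{remark}

To our knowledge, the only earlier proof of Theorem~\ref{Thm:Suzuki} is
Suzuki's. It saves an arbitrary power of $\log Q$ in the dyadic sums
\begin{equation}
\label{dyadic}
\sum_{P<n\le P'}v(n)e\left(\frac{Q}{n}\right),\qquad P<P'\le2P.
\end{equation}
To do so, it estimates the sum of $e(Q/p)$ over primes by Vaughan's identity and
inserts $v(p)$ by means of \eqref{V3}. It then passes to products of several
large primes by a refinement of Vinogradov's decomposition, and finally to all
integers by a bound for the number of smooth numbers.

Our observation is that, because of the weight $1/n$, the integers which make
\eqref{dyadic} difficult need no cancellation in \eqref{main}. Write $n=mp$,
where $p$ is the largest prime factor of $n$. Let $D$ be a suitable power of
$\log x$, and let $\log z\asymp(\log x)^{\frac23}(\log\log x)^{\frac13}$. Apart
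from the negligible terms with $p>z$ and $p\mid m$, there are three cases.
\begin{enumerate}
\item The terms with $p\le z$ have total absolute value $O((\log z)^{\kappa})$,
which is the bound we want. Thus discarding all $z$-smooth integers costs no
more than discarding the integers $n\le z$.
\item The terms with $m\le D$ have total absolute value
$O((\log\log x)^{\kappa+1})$. The primes themselves are among these terms, and
this is why exponential sums over primes and the condition \eqref{V3} disappear.
\item The terms with $p>z$ and $m>D$ form a Type~II sum. For each $m$, the
conditions on $p$ define an interval, so we can apply the Cauchy--Schwarz
inequality without separating the variables.
\end{enumerate}

\begin{remark}
We bypass Suzuki's estimate for \eqref{dyadic} (see \cite[Lemma~12]{Suzuki}) and
do not reprove it. Indeed, it is false without \eqref{V3}. To see this, take
$Q=P^2$ and $P'=2P$, let $v(p)=e(-Q/p)$ for $P<p\le2P$, and let $v$ vanish at
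all other prime powers. Then \eqref{dyadic} is $\gg P/\log Q$.
\end{remark}

The individual tools are not new. Besides Mertens' estimate
$\sum_{p\le t}(\log p)/p\ll\log t$, we quote two results on unweighted
exponential sums, namely Karatsuba's form of Vinogradov's estimate and the
Kusmin--Landau inequality. Both are also quoted without proof in \cite{Suzuki}.
We combine them as in \cite[Lemma~3]{Suzuki}, and our Cauchy--Schwarz step is
the usual one, as in \cite[Lemma~5]{Suzuki}, except that one variable is allowed
to be very short. Splitting off a prime factor is a standard device for the
linear phase $e(n\alpha)$; see Montgomery and Vaughan~\cite{MV} and
La~Bret\`eche~\cite{Breteche}. Closest in spirit to our dissection are the recent
papers of Granville and Lamzouri~\cite[Section~1.7]{GL} and
Gou~\cite[Section~3]{Gou} on $\sum f(n)e(n\alpha)/n$, which also single out the
products of a small integer and a large prime.

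%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation}
We reserve the letter $p$ for primes. The largest prime factor of $n$ is written
$p_{\max}(n)$, with $p_{\max}(1)=1$, and $p^{\nu}\,\|\,n$ means that $p^{\nu}$
is the exact power of $p$ dividing $n$. Multiplicative functions take the value
$1$ at $n=1$. We put $e(t)=e^{2\pi it}$ and
\[
L=\log x.
\]
Intervals may be empty, and a sum over an interval runs over the integers in it.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Exponential sums and the Type II estimate}
We begin with the two quoted results. Karatsuba states the first one for initial
segments, and the form below follows by taking the difference of two of them.

\begin{lemma}[{Karatsuba~\cite[Theorem~1]{Karatsuba}}]
\label{Lem:Karatsuba}
Let $0<c_0<1$ and $0<c_3\le c_2<c_1<1$. Let $k$ and $P$ be positive integers,
and let $f$ be a real-valued function with $k+1$ continuous derivatives on
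$[P,2P]$. Suppose that there is a set $J\subset\{2,\ldots,k\}$ with
$|J|\ge c_0k$ such that, for all $t\in[P,2P]$,
\[
\frac{|f^{(k+1)}(t)|}{(k+1)!}\le P^{-c_1(k+1)}
\quad\text{and}\quad
P^{-c_2j}\le\frac{|f^{(j)}(t)|}{j!}\le P^{-c_3j}\quad(j\in J).
\]
Then for every interval $I\subset(P,2P]$,
\[
\sum_{n\in I}e(f(n))\ll P^{1-\gamma_0/k^2},
\]
where $\gamma_0>0$ and the implicit constant depend only on $c_0,c_1,c_2,c_3$.
\end{lemma}

\begin{lemma}[{Kusmin--Landau \cite[Theorem~2.1]{GK}}]
\label{Lem:KL}
If a real-valued function $f$ has a continuous monotonic derivative with
$0<\lambda\le|f'|\le\frac12$ on a bounded interval $I$, then
$\sum_{n\in I}e(f(n))\ll\lambda^{-1}$ with an absolute implicit constant.
\end{lemma}

For the reciprocal phase, they give the following familiar estimate.

\begin{lemma}
\label{Lem:reciprocal}
There is an absolute constant $0<\gamma\le1$ with the following property. If
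$x\ge4$, $0<|Q|\le x$, $P$ is a positive integer and $I\subset(P,2P]$ is an
interval, then
\[
\sum_{n\in I}e\left(\frac{Q}{n}\right)
\ll P\exp\left(-\gamma\frac{(\log P)^3}{L^2}\right)+\frac{P^2}{|Q|}
\]
with an absolute implicit constant.
\end{lemma}

\begin{proof}
We may suppose that $Q>0$ and $P\ge4^{24}$. Put $f(t)=Q/t$ and write $Q=P^u$.
If $u\le\frac32$, then $Q/(4P^2)\le|f'|\le P^{-\frac12}$ on $[P,2P]$, and
Lemma~\ref{Lem:KL} gives the assertion.

Let $u>\frac32$. For $j\ge1$ we have $2^{j+1}\le P^{j/24}$, and hence
\[
P^{u-1-\frac{25}{24}j}\le\frac{|f^{(j)}(t)|}{j!}=\frac{Q}{t^{j+1}}\le P^{u-j}
\qquad(P\le t\le2P).
\]
Take $k=\lceil25u\rceil\le26u$ and $J=[2u,4u]\cap\mathbb{Z}$, so that
$|J|\ge2u-1\ge k/26$. We have $u\le(k+1)/25$, and for $j\in J$ we have
$u-1\ge u/3\ge j/12$ and $u\le j/2$. Thus Lemma~\ref{Lem:Karatsuba} applies with
$(c_0,c_1,c_2,c_3)=(\frac1{26},\frac{24}{25},\frac{23}{24},\frac12)$. The
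assertion follows since $k\le26L/\log P$.
\end{proof}

The next lemma supplies all the cancellation that we need. Note that the range
of $k$ may depend arbitrarily on $m$, and that only $k$ has to be large enough
for Lemma~\ref{Lem:reciprocal} to give a saving.

\begin{lemma}[Type II estimate]
\label{Lem:TypeII}
Let $4\le D\le x$ and $y\le x/D$, and let $z$ be a positive integer with
\begin{equation}
\label{z}
\gamma(\log z)^3\ge L^2\log D.
\end{equation}
For each integer $m\in(D,x]$, let $I_m\subset(z,y/m]$ be an interval. Let
$\alpha_k$ and $\beta_m$ be complex numbers such that
\begin{equation}
\label{coefficients}
|\alpha_k|\le1,\qquad\sum_{D<m\le t}|\beta_m|^2\le t\quad(D\le t\le x).
\end{equation}
Then, with an absolute implicit constant,
\[
T:=\sum_{D<m\le x}\ \sum_{k\in I_m}\frac{\alpha_k\beta_m}{km}
\psi\left(\frac{x}{km}\right)\ll L^3D^{-\frac12}.
\]
\end{lemma}

\begin{proof}
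By taking real and imaginary parts, and then positive and negative parts, we may
suppose that $\alpha_k,\beta_m\ge0$. Partial summation in \eqref{coefficients}
gives
\begin{equation}
\label{beta}
\sum_{D<m\le x}\frac{\beta_m^2}{m^2}\ll\frac1D,\qquad
\sum_{D<m\le x}\frac{\beta_m}{m}\le\sum_{D<m\le x}\frac{1+\beta_m^2}{m}\ll L.
\end{equation}
For an integer $h$, let $S(h)$ be the sum obtained from $T$ on replacing
$\psi(t)$ by $e(ht)$. Then $|S(h)|\le S(0)\ll L^2$. We first show that
\begin{equation}
\label{Sh}
S(h)\ll L^2D^{-\frac12}\qquad(0<|h|\le D).
\end{equation}

Split the range of $k$ into $O(L)$ intervals $(P,2P]$ with $P=2^iz$, $i\ge0$,
and let $S_P$ be the corresponding part of $S(h)$. Only $m\le y/P$ occur in
$S_P$. Since $\sum_{P<k\le2P}\alpha_k^2/k^2\le1/P$, the Cauchy--Schwarz
inequality gives
\[
|S_P|^2\le\frac1P\sum_{D<m_1,m_2\le y/P}\frac{\beta_{m_1}\beta_{m_2}}{m_1m_2}
\Bigg|\sum_{k\in I_{m_1}\cap I_{m_2}\cap(P,2P]}e\left(\frac{Q}{k}\right)\Bigg|,
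\]
where $Q=hx(1/m_1-1/m_2)$. The inner sum runs over an interval, and it is at
most $P$ if $m_1=m_2$. If $m_1\neq m_2$, then
\[
\frac{x|m_1-m_2|}{m_1m_2}\le|Q|\le\frac{|h|x}{D}\le x,
\]
so by Lemma~\ref{Lem:reciprocal} and \eqref{z} the inner sum is
$\ll P/D+P^2m_1m_2/(x|m_1-m_2|)$. Using \eqref{beta}, and then
$2\beta_{m_1}\beta_{m_2}\le\beta_{m_1}^2+\beta_{m_2}^2$ and
\eqref{coefficients}, we find that
\[
|S_P|^2
\ll\frac1D+\frac{L^2}{D}
+\frac Px\sum_{\substack{D<m_1,m_2\le y/P\\m_1\neq m_2}}
\frac{\beta_{m_1}\beta_{m_2}}{|m_1-m_2|}
\ll\frac{L^2}{D}+\frac Px\cdot\frac{Ly}{P}
\ll\frac{L^2}{D}.
\]
Taking square roots and summing over $P$, we obtain \eqref{Sh}.

To pass to $\psi$, put $\delta=D^{-\frac12}$ and
$\psi_{\pm}(t)=\delta^{-1}\int_0^{\delta}\psi(t\pm s)\,ds$. Since
$\psi(t+s)\le\psi(t)+s$ for all real $t$ and all $s\ge0$, we have
\[
\psi_{+}(t)-\delta\le\psi(t)\le\psi_{-}(t)+\delta.
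\]
The functions $\psi_{\pm}$ are continuous and periodic with mean zero, and for
$h\neq0$ their $h$-th Fourier coefficients are
\[
-\frac{1}{2\pi ih}\cdot\frac1\delta\int_0^{\delta}e(\pm hs)\,ds
\ll\min\left(\frac1{|h|},\frac1{\delta h^2}\right).
\]
In particular, they are equal to their absolutely convergent Fourier series. As
the weights in $T$ are non-negative, we conclude from \eqref{Sh} that
\[
T\ll\delta S(0)+\sum_{0<|h|\le D}\frac{|S(h)|}{|h|}
+\sum_{|h|>D}\frac{S(0)}{\delta h^2}\ll L^3D^{-\frac12}.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Multiplicative functions over smooth numbers}
We now show, by a standard first moment argument, that the bound \eqref{V}
extends from the integers up to $t$ to all $t$-smooth integers.

\begin{lemma}
\label{Lem:smooth}
Let $v(n)$ be a multiplicative function satisfying \eqref{V1}, \eqref{V2} and
\eqref{V} with $0\le\kappa\le C$. Then
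\begin{equation}
\label{powers}
\sum_{p}\sum_{\nu\ge2}\frac{|v(p^{\nu})|}{p^{7\nu/8}}\ll1
\end{equation}
and
\begin{equation}
\label{smooth}
F(t):=\sum_{p_{\max}(n)\le t}\frac{|v(n)|}{n}\ll(\log t)^{\kappa}\qquad(t\ge4),
\end{equation}
with implicit constants depending only on $C$ and the implicit constant in
\eqref{V}.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, the square of the sum in \eqref{powers} is at
most
\[
\Bigg(\sum_{n=1}^{\infty}\frac{|v(n)|^2}{n^{9/8}}\Bigg)
\Bigg(\sum_{p}\sum_{\nu\ge2}\frac1{p^{5\nu/8}}\Bigg),
\]
which is $O(1)$ by \eqref{V2}. This proves \eqref{powers}, and the Euler product
of $F(t)$ then shows that $F(t)$ is finite.

Writing $\log n=\sum_{p^{\nu}\|n}\log p^{\nu}$, we obtain
\[
\sum_{p_{\max}(n)\le t}\frac{|v(n)|}{n}\log n
\le F(t)\sum_{p\le t}\sum_{\nu\ge1}\frac{|v(p^{\nu})|\log p^{\nu}}{p^{\nu}}
\le KF(t)\log t
\]
for some $K=K(C)\ge1$. Here we used \eqref{V1} and Mertens' estimate for
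$\nu=1$, and \eqref{powers} for $\nu\ge2$. It follows that the terms with
$n>t^{2K}$ contribute at most half of $F(t)$. Hence, by \eqref{V},
\[
F(t)\le2\sum_{n\le t^{2K}}\frac{|v(n)|}{n}\ll(\log t)^{\kappa}.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Error term estimate}
In this section, implicit constants depend only on $\theta$, $C$ and the
implicit constant in \eqref{V}.

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
By Remark~\ref{Rem:small}, we may suppose that $x\ge5$. Then
\[
R:=L^{\frac23}(\log L)^{\frac13}\ge1,
\]
and we have to bound the sum in \eqref{main} by $O(R^{\kappa})$. By \eqref{V2}
and the Cauchy--Schwarz inequality,
$\sum_{n\le t}|v(n)|/n\ll(\log t)^{\frac C2+1}\le(\log t)^C$ for $t\ge4$, so we
may suppose that $\kappa\le C$. For bounded $x$ the assertion now follows from
\eqref{V}, so we may also suppose that $x$ is large.

Put $D=L^{C+6}$, so that $4\le D\le x$ and $y\le x/D$. Let $z$ be the least
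positive integer satisfying \eqref{z}, so that $\log z\asymp R$. We write
\[
\sum_{n\le y}\frac{v(n)}{n}\psi\left(\frac{x}{n}\right)
=\Sigma_1+\Sigma_2+\Sigma_3+\Sigma_4,
\]
where $\Sigma_1$ contains the terms with $p_{\max}(n)\le z$. Every other $n$ is
uniquely of the form $n=mp^{\nu}$ with $p>\max(z,p_{\max}(m))$ and $\nu\ge1$,
and then $v(n)=v(m)v(p^{\nu})$. We put this term into $\Sigma_2$ if $\nu\ge2$,
into $\Sigma_3$ if $\nu=1$ and $m\le D$, and into $\Sigma_4$ if $\nu=1$ and
$m>D$.

In the first three sums, we use only $|\psi|\le1$. Lemma~\ref{Lem:smooth} gives
\[
|\Sigma_1|\le F(z)\ll R^{\kappa},\qquad
|\Sigma_2|\le F(x)\sum_{p>z}\sum_{\nu\ge2}\frac{|v(p^{\nu})|}{p^{\nu}}
\ll L^{C}z^{-\frac14}\ll1.
\]
To treat $\Sigma_3$ uniformly for small $\kappa$, we note that, by
multiplicativity and \eqref{smooth},
\[
\Bigg(\sum_{p\le x}\frac{|v(p)|}{p}\Bigg)^2
\le2F(x)+\sum_{p}\frac{C^2}{p^2}\ll L^{\kappa}.
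\]
Together with \eqref{V}, this yields
\[
|\Sigma_3|\le\sum_{m\le D}\frac{|v(m)|}{m}\sum_{p\le x}\frac{|v(p)|}{p}
\ll\big(L^{\frac12}\log D\big)^{\kappa}\ll R^{\kappa}.
\]

The remaining sum is
\[
\Sigma_4=\sum_{D<m\le x}\ \sum_{p\in I_m}\frac{v(p)v(m)}{pm}
\psi\left(\frac{x}{pm}\right),\qquad
I_m=\big(\max(z,p_{\max}(m)),\,y/m\big].
\]
Let $\alpha_k=v(k)/C$ if $k$ is prime and $\alpha_k=0$ otherwise, and let
$\beta_m=v(m)(CL^C)^{-\frac12}$. These satisfy \eqref{coefficients} by
\eqref{V1} and \eqref{V2}. Therefore Lemma~\ref{Lem:TypeII} gives
\[
\Sigma_4\ll L^{\frac C2+3}D^{-\frac12}=1.
\]
Adding the four estimates, we obtain \eqref{main}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}
Suzuki~\cite[Theorems~2 and~3]{Suzuki} combines Theorem~\ref{Thm:Suzuki} with
the reduction of \cite{BP} to treat, among others, the complex moments of
$n/\phi(n)$ and of the Goldbach singular series. Those deductions are unchanged.
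We record an application which uses the removal of \eqref{V3}. Taking $v(n)$ to
be the M\"obius function in it, we recover Liu's estimate \eqref{Liu}.

\begin{corollary}
For every multiplicative function $v(n)$ with $|v(n)|\le1$ and every $x\ge4$,
\[
\sum_{n\le x}n\sum_{d\mid n}\frac{v(d)}{d}
=\frac{x^2}{2}\sum_{d=1}^{\infty}\frac{v(d)}{d^2}
+O\big(x(\log x)^{\frac23}(\log\log x)^{\frac13}\big)
\]
with an absolute implicit constant.
\end{corollary}

\begin{proof}
Since $\sum_{k\le t}k=t^2/2-t\psi(t)+O(1)$, the left-hand side equals
\[
\sum_{d\le x}v(d)\sum_{k\le x/d}k
=\frac{x^2}{2}\sum_{d=1}^{\infty}\frac{v(d)}{d^2}
-x\sum_{d\le x}\frac{v(d)}{d}\psi\left(\frac xd\right)+O(x).
\]
Let $y=x\exp(-L^{\frac12})$. The terms with $y<d\le x$ contribute
$O(L^{\frac12})$ to the last sum. To the terms with $d\le y$ we apply
Theorem~\ref{Thm:main} with $C=2$, $\kappa=1$ and $\theta=\frac12$.
\end{proof}

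%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{BP}
U.~Balakrishnan and Y.-F.~S. P\'etermann,
\emph{The Dirichlet series of $\zeta(s)\zeta^{\alpha}(s+1)f(s+1)$: On an error
term associated with its coefficients},
Acta Arith. \textbf{75} (1996), 39--69;
Errata, ibid. \textbf{87} (1999), 287--289.

\bibitem{Breteche}
R.~de la Bret\`eche,
\emph{Sommes d'exponentielles et entiers sans grand facteur premier},
Proc. London Math. Soc. (3) \textbf{77} (1998), 39--78.

\bibitem{Gou}
H.~Gou,
\emph{Logarithmic exponential sums with multiplicative coefficients},
preprint (2026), arXiv:2610.22081.

\bibitem{GK}
S.~W. Graham and G.~Kolesnik,
\emph{Van der Corput's Method of Exponential Sums},
London Math. Soc. Lecture Note Ser. \textbf{126},
Cambridge University Press, 1991.

\bibitem{GL}
A.~Granville and Y.~Lamzouri,
\emph{Large values of exponential sums with multiplicative coefficients},
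preprint (2026), arXiv:2604.02306.

\bibitem{Karatsuba}
A.~A. Karatsuba,
\emph{Estimates for trigonometric sums by Vinogradov's method, and some
applications},
Proc. Steklov Inst. Math. \textbf{112} (1971), 251--265.

\bibitem{Liu}
H.-Q. Liu,
\emph{On Euler's function},
Proc. Roy. Soc. Edinburgh Sect. A \textbf{146} (2016), 769--775.

\bibitem{Mertens}
F.~Mertens,
\emph{Ueber einige asymptotische Gesetze der Zahlentheorie},
J. Reine Angew. Math. \textbf{77} (1874), 289--338.

\bibitem{MV}
H.~L. Montgomery and R.~C. Vaughan,
\emph{Exponential sums with multiplicative coefficients},
Invent. Math. \textbf{43} (1977), 69--82.

\bibitem{Petermann}
Y.-F.~S. P\'etermann,
\emph{On an estimate of Walfisz and Saltykov for an error term related to the
Euler function},
J. Th\'eor. Nombres Bordeaux \textbf{10} (1998), 203--236.

\bibitem{Suzuki}
Y.~Suzuki,
\emph{On error term estimates \`a la Walfisz for mean values of arithmetic
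functions},
preprint (2018), arXiv:1811.02556.

\bibitem{Walfisz}
A.~Walfisz,
\emph{Weylsche Exponentialsummen in der neueren Zahlentheorie},
VEB Deutscher Verlag der Wissenschaften, Berlin, 1963.

\end{thebibliography}

\end{document}
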